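\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\newenvironment{pf}{\noindent{\bf Proof.}}{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\wC}{\widetilde{C}}

\begin{document}

\title{Stability of compact invariant sets for the $\so(n)$ free rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}
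\maketitle

\begin{abstract}
The Lyapunov stable compact sets of the $\so(n)$ free rigid body with distinct moments of inertia are determined for every $n$: they are the compact unions of connected components of level sets of the Manakov integrals. The answer is the same for the Lie-Poisson dynamics and on every adjoint orbit, regular or singular. An equilibrium lies in a stable family of equilibria if and only if it is spectrally stable. The stability of periodic solutions and invariant tori is reduced to an explicit condition at the singular points of the spectral curve. As part of the proof, the system is shown to be non-resonant on every adjoint orbit.
\end{abstract}

\section{Introduction}

The aim of this paper is to extend the long axis--short axis stability theorem to all motions of the $\so(n)$ free rigid body. For $n=4$, Birtea, Ca\c{s}u, Ratiu, and Turhan \cite{BCRT}, continuing work of Feh\'er and Marshall \cite{FeMa}, analyzed the equilibria lying in coordinate type Cartan subalgebras, both on regular adjoint orbits and for the Lie-Poisson dynamics. They found that the other equilibria form curves, proved that these curves are stable as families, and asked whether nearby solutions really drift along them.

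For general $n$, Izosimov described all equilibria \cite{Iz12} and gave a necessary and sufficient stability condition for those of coordinate type \cite{Iz14}, \cite{Iz15}. He observed that the remaining, \textit{exotic}, equilibria are unstable provided that trajectories are dense on almost all Liouville tori. This non-resonance property is left open in \cite[\S2.1]{Iz14}, where it is announced only on an open part of the phase space. In \cite{Iz15} he expresses the expectation that his results extend to solutions other than equilibria.

We solve the stability problem for arbitrary compact sets. \textit{A compact set is Lyapunov stable if and only if it is a union of connected components of level sets of the Manakov integrals, and stability inside an adjoint orbit is equivalent to stability in $\so(n)$} (Theorem \ref{main}). No regularity or non-degeneracy is assumed. Two explicit criteria follow. The first extends the theorem of \cite{BCRT} on curves of equilibria to all $n$ and supplies its converse: an equilibrium belongs to a stable family of equilibria exactly when its linearization has purely imaginary spectrum (Theorem \ref{families}). The second decides the stability of every orbit of the Manakov flows and of the closure of every trajectory (Theorem \ref{motions}). Izosimov's condition for equilibria requires all singular points of the spectral curve to lie over imaginary values of the spectral parameter. For other motions exactly two exceptions must be allowed: all solitary nodes, and those solitary tacnodes at which a $\mathbb{Z}_2$-valued invariant is non-trivial. Both occur, and the second shows that the spectral curve alone does not determine stability.

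The principle that stable motions of a non-resonant system should fill components of level sets is due to Bolsinov, Borisov, and Mamaev \cite{BBM}, for periodic solutions with two degrees of freedom; see also \cite[\S2]{Iz15}. To apply it to all compact sets we prove two facts. Each level set contains only finitely many closed orbits of the Manakov flows (Theorem \ref{finite}), and non-resonance holds on every adjoint orbit (Theorem \ref{nonres}). The tools are classical: modules over the spectral curve \cite{Be}, varieties of invariant lattices \cite{KL}, dressing by rational loops \cite{Uh}, Baker--Akhiezer functions \cite{Kr}, and Lefschetz pencils \cite{De}, \cite{La}. The special role of imaginary singular points was discovered in \cite{Iz15}, and nodal spectral curves of $\mathfrak{gl}(n)$ systems are studied in \cite{Iz17}. As in \cite{BCRT}, the moments of inertia are distinct throughout; bodies with symmetry are not treated.

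\section{Commuting flows for the generalized rigid body}

Let $n\geq3$ and $J=\operatorname{diag}(\lambda_i)$, where $\lambda_1>\dots>\lambda_n$ and $\lambda_i+\lambda_j>0$ for $i\neq j$. We study the system
\begin{equation}\label{euler}
\dot M=[M,\Omega],\qquad M=\Omega J+J\Omega\in\so(n).
\end{equation}
It is a Lie-Poisson system with Hamiltonian $H=\frac12\langle M,\Omega\rangle$, where $\langle X,Y\rangle=-\frac12\Tr(XY)$. Put $A=J^2=\operatorname{diag}(a_i)$, so that $a_1>\dots>a_n$, and
\[
L=L_M(z)=M+zA,\qquad P=P_M(z,w)=\det(w-L_M(z)).
\]
Manakov \cite{Ma} wrote \eqref{euler} as $\dot L=[L,\Omega+zJ]$, so the coefficients of $P$ are constants of motion. We denote by $\cI(M)=\{M'\in\so(n)\mid P_{M'}=P_M\}$ the \textit{isospectral set} of $M$, and by $\cI_0(M)$ its connected component through $M$. Both are compact, and $\cI_0(M)$ lies in the adjoint orbit of $M$.

The \textit{spectral curve} is $C=\{P=0\}\subset\CC^2$. The leading form of $P$ is $\prod(w-a_iz)$, so $C$ is reduced and has $n$ smooth points at infinity. Since
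\begin{equation}\label{sym}
L(-z)^t=-L(z),
\end{equation}
the curve carries the involution $\sigma(z,w)=(-z,-w)$, which fixes the points at infinity. We call a point of $C$ \textit{imaginary} if $z\in i\R$, the value $0$ included. For such $z$ the matrix $L(z)$ is skew-Hermitian.

Let $\wC$ be the compact normalization of $C$, possibly disconnected, and let $K=\CC(z)[w]/(P)$ be its ring of meromorphic functions. It contains $R=\CC[z,w]/(P)$, the ring $\wR$ of functions with poles only at infinity, and the space $K_-$ of functions vanishing at all points at infinity. We call $f\in K$ \textit{real} if it has real coefficients and \textit{odd} if $f\circ\sigma=-f$. Write $f(M)$ for the rational matrix $f(z,L_M(z))$, $f(M)_+$ for its polynomial part, and $f(M)_-=f(M)-f(M)_+$. Define
\[
X_f(M)=[L,f(M)_+]=-[L,f(M)_-],\qquad R_M=\{f\in K\mid f(M)_-=0\}.
\]
The matrix $X_f(M)$ is polynomial in $z$ and bounded at infinity, hence constant.

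The vector fields $X_f$ with $f=z^{-j}w^k$, $1\le j<k<n$, $k-j$ odd, are up to constant factors the Hamiltonian vector fields of the coefficients of $z^j$ in $\Tr L^{k+1}$. The other coefficients of these traces are constants or Casimir functions. These vector fields commute \cite{MiFo}, \cite{Ra}. We call their real linear combinations \textit{Manakov fields}, and we denote by $\cT(M)$ the orbit of $M$ under their flows, the \textit{Manakov orbit}. The right hand side of \eqref{euler} is the Manakov field $X_{f_H}$, where $f_H=z\,q(w/z)$ and $q$ is the polynomial of degree less than $n$ with $q(a_i)=\lambda_i$. If $Q'=q$, then $-2H$ is the coefficient of $z^{-2}$ in $\Tr Q(L/z)$. Thus $H$ is determined by $P$, for matrices of any size.

\begin{lem}\label{basic}
\begin{itemize}
\item[{\rm (i)}] $R\subset R_M\subset\wR$. If $f\in\wR$, every pole of $f(M)$ is the $z$-coordinate of a non-imaginary singular point of $C$.
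\item[{\rm (ii)}] $T_M\cT(M)=\{X_f(M)\mid f\in K\text{ real and odd}\}$. Moreover, $X_f(M)=0$ if and only if $f\in R_M+K_-$.
\item[{\rm (iii)}] If $X\in\so(n)$ equals $[L,B]$ for a polynomial matrix $B(z)$, then $X\in T_M\cT(M)$.
\end{itemize}
\end{lem}

\begin{pf}
(i) The eigenvalues of a polynomial matrix are locally bounded, so $R_M\subset\wR$. Let $f\in\wR$. If $C$ is smooth over $\zeta$, then $R$ and $\wR$ have the same localization at $\zeta$, and $f(M)$ has no pole there. On the imaginary axis $f(M)$ is a normal matrix with locally bounded eigenvalues, so it has no pole there either.

(ii) Write $f=\sum_{k<n}c_k(z)w^k$ and expand the $c_k$ at infinity. A monomial $z^{-j}w^k$ contributes nothing to $X_f$ if $j\le0$ or $j>k$. This gives the first statement. Since $L(z)$ generically has simple spectrum, every rational matrix commuting with it has the form $h(M)$ with $h\in K$. Hence $X_f(M)=0$ if and only if $f(M)_+=h(M)$ for some $h\in R_M$. As $L/z$ tends to $A$, which has simple spectrum, this means that $f-h\in K_-$.

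(iii) If $B$ has degree $d$, its leading coefficient commutes with $A$ and so equals $r(A)$ for a polynomial $r$. Subtracting $(z^dr(L/z))_+$ lowers the degree of $B$ and keeps $[L,B]$ constant. By induction $X=X_f(M)$ for some $f\in K$. We have $X_f(M)^t=X_{f\circ\sigma}(M)$ by \eqref{sym}, and $X$ is real and skew-symmetric. So $f$ can be replaced by its real odd part.
\end{pf}

We say that $M,M'\in\so(n)$ are \textit{locally similar} if near every $\zeta\in\CC$ there is an invertible holomorphic matrix $G(z)$ with $L_{M'}G=GL_M$. Then $P_{M'}=P_M$ and $R_{M'}=R_M$. Standard facts on semialgebraic sets will be used freely \cite{BCR}.

\begin{prop}\label{orbits}
Each local similarity class is semialgebraic, and its connected components are Manakov orbits.
\end{prop}

\begin{pf}
Along an integral curve $M(t)$ of a Manakov field $X_f$ we have
\begin{equation}\label{G}
L_{M(t)}=G(t)^{-1}L_{M(0)}G(t),\qquad\text{where}\quad \dot G=G\,f(M(t))_+,\quad G(0)=I.
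\end{equation}
The matrix $G(t)$ is entire in $z$ and invertible, so each Manakov orbit lies in one class.

The map $G\mapsto L_{M'}G-GL_M$ is a linear pencil of size $n^2$. By Kronecker's normal form, each local holomorphic element of its kernel is a combination, with holomorphic coefficients, of polynomial elements of degree less than $n^2$. So in the definition of local similarity we may take $G$ polynomial of degree less than $n^2$ with $\det G(\zeta)\neq0$. The classes are therefore semialgebraic.

It remains to show that a semialgebraic path $M_s$ in a class stays in one orbit. For each of the finitely many $\zeta$ at which $L(\zeta)$ has a multiple eigenvalue, choose such a matrix $G_s$ semialgebraically in $s$. For all but finitely many $s$ we can differentiate, and we obtain $dM_s/ds=[L_{M_s},B]$ with $B$ holomorphic near $\zeta$. The same holds near any other $\zeta$, since $dM_s/ds$ has zero diagonal in a holomorphic eigenbasis of $L_{M_s}$. By the Smith normal form, a linear system over $\CC[z]$ which is holomorphically solvable near every point has a polynomial solution. By Lemma \ref{basic}(iii), $dM_s/ds$ is tangent to $\cT(M_s)$.

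By Lemma \ref{basic}(ii), all orbits in the class have the same dimension $r$. Near any point of the path, choose coordinates that straighten $r$ independent Manakov fields. The transversal coordinates are then constant along the path.
\end{pf}

In particular, $\cT(M)$ is semialgebraic. Its frontier therefore consists of those points of its closure whose orbits have smaller dimension. It follows that \textit{the closure of every Manakov orbit contains a closed orbit}. It also follows that $\cT(M)$ is locally closed, hence an embedded copy of $\mathbb{T}^a\times\R^b$ on which the Manakov flows act by translations.

\section{The isospectral sets in $\so(n)$}

Let $\cO_\zeta$ be the ring of germs of holomorphic functions at $\zeta$, and let $w$ act on $\cO_\zeta^n$ by $L$. The spectral projections give a decomposition $\cO_\zeta^n=\bigoplus F_p$ over the points $p\in C$ above $\zeta$. Each $F_p$ is a torsion free module of rank one over the analytic local ring $R_p$ of $C$, so it is isomorphic to a fractional ideal. Two isospectral matrices are locally similar exactly when their modules are isomorphic at every $p$. By conjugation and \eqref{sym}, $F_p$ determines $F_{\bar p}$ and $F_{-p}$. At smooth points and at imaginary points, Lemma \ref{basic}(i) shows that $F_p$ is a module over the normalization $\wR_p$, so $F_p\cong\wR_p$.

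It is thus enough to consider a singular point $p$ above some $\zeta$ with $\operatorname{Re}\zeta>0$. If $p\notin\R^2$, put $\Bbbk=\CC$. If $p\in\R^2$, put $\Bbbk=\R$ and let $R_p,\wR_p,F_p$ denote from now on the real forms of these objects. Then
\[
\wR_p=\prod_i\Bbbk_i\{\tau_i\}
\]
is a product of rings of convergent power series. Here $\Bbbk_i=\Bbbk$, except that a pair of conjugate branches at a real point gives a single factor with $\Bbbk_i=\CC$. We shall need the rings
\[
D_j=\R\{\tau\}+i\tau^j\R\{\tau\}\subset\CC\{\tau\},\qquad j\geq0.
\]
Every fractional ideal of $D_m$ is isomorphic to some $D_j$ with $0\le j\le m$. Indeed, after division by an element of least order it lies between $D_m$ and $D_0$.

By a \textit{lattice} we mean an $R_p$-module $F'$ with $(z-\zeta)^dF_p\subset F'\subset(z-\zeta)^{-d}F_p$ for some $d$. For fixed $d$ the lattices form a closed subset of a finite union of Grassmannians over $\Bbbk$.

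\begin{lem}\label{dress}
To each lattice $F'$ one can assign a point $M(F')\in\cI(M)$ whose module at $p$ is isomorphic to $F'$ and whose modules away from $\pm p,\pm\bar p$ are isomorphic to those of $M$. For fixed $d$ this assignment is continuous, and $M(F_p)=M$.
\end{lem}

\begin{pf}
In the modules $\cO_\xi^n$, $\operatorname{Re}\xi>0$, replace the summand at $p$ by $F'$ (complexified if $p$ is real) and the summand at $\bar p$ by its conjugate. Call the resulting $L$-invariant modules $\Lambda_\xi$. We claim that there is a unique rational matrix $\Psi(z)$, unitary on $i\R$, with $\Psi(\infty)=I$ and $\Psi\cO_\xi^n=\Lambda_\xi$ whenever $\operatorname{Re}\xi>0$.

Let $b_\xi=(z-\xi)/(z+\bar\xi)$. Every submodule of colength one in $\cO_\xi^n$ is the image of a factor $I-\pi+b_\xi\pi$, where $\pi$ is an orthogonal projection of rank one. So $\Psi$ is obtained from $(b_\zeta b_{\bar\zeta})^{-d}I$ by multiplying on the right by finitely many such factors, with $\xi\in\{\zeta,\bar\zeta\}$. If $\Psi_1$ is another solution, then $\Psi^{-1}\Psi_1$ is holomorphic and invertible in the closed right half-plane and unitary on its boundary. By reflection it has no poles, so it equals $I$. This proves the claim. The projections $\pi$ range over a compact set, and both $\Psi$ and the $\Lambda_\xi$ depend continuously on them. Uniqueness therefore implies that $\Psi$ depends continuously on $F'$.

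Uniqueness also shows that $\Psi$ has real coefficients, whence $\Psi(-z)^t\Psi(z)=I$. The matrix $\Psi^{-1}L\Psi$ has no poles in the closed right half-plane and satisfies \eqref{sym}. Hence it is a polynomial, and it has the form $M'+zA$ with $M'\in\so(n)$. Take $M(F')=M'$.
\end{pf}

Isomorphic fractional ideals are multiples of one another. Consequently,
\begin{equation}\label{mult}
M(F')\in\cT(M)\ \Longrightarrow\ F'\text{ and }F_p\text{ are preserved by the same elements of }\wR_p.
\end{equation}

\begin{thm}\label{finite}
If $\cT(M)$ is closed, then $F_p=\bigoplus F_i$, where $F_i$ is isomorphic to $\Bbbk_i\{\tau_i\}$ or, if $\Bbbk_i\neq\Bbbk$, possibly to $D_1$. Every isospectral set contains only finitely many closed Manakov orbits.
\end{thm}

\begin{pf}
Let $h\in\wR_p$ have real constant terms, and consider the lattices $F(t)=e^{th}F_p$, $t\in\R$. For large $d$ they all lie between $(z-\zeta)^d\wR_pF_p$ and $\wR_pF_p$. On the quotient of these two modules $h$ has real eigenvalues. The Pl\"ucker coordinates of $F(t)$ are thus linear combinations of functions $t^ke^{ct}$ with $c$ real. So $F(t)$ has a limit $F(\infty)$ as $t\to+\infty$. This limit is fixed by all $e^{th}$ and is therefore preserved by $h$.

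Since $F(t)\cong F_p$, Proposition \ref{orbits} shows that the path $M(F(t))$ lies in $\cT(M)$. If the orbit is closed, it also contains $M(F(\infty))$, and \eqref{mult} gives $hF_p\subset F_p$. Thus $F_p$ is a module over $\prod(\Bbbk+\tau_i\Bbbk_i\{\tau_i\})$. Each factor of this ring is $\Bbbk\{\tau_i\}$ or $D_1$, which proves the first statement.

The closed orbits in an isospectral set therefore lie in finitely many local similarity classes. Each class is semialgebraic and so has finitely many components.
\end{pf}

Next we determine when a component of an isospectral set is a single orbit. A real point $p\in C$ is \textit{solitary of order $m$} if $C$ is given by $y^2+x^{2m}=0$ in suitable real analytic coordinates centered at $p$. Equivalently, $R_p\cong D_m$, with $x=\tau$ and $y=i\tau^m$. For $m=1$ and $m=2$ we speak of a \textit{solitary node} and a \textit{solitary tacnode}. On a small circle in $\R^2$ around a solitary point, the matrix $w-L_M(z)$ traces a loop in $\operatorname{GL}(n,\R)$, whose components have fundamental group $\mathbb{Z}_2$. We call $p$ \textit{twisted} for $M$ if this loop is not contractible. Consider the following condition on $M$.
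\begin{itemize}
\item[{\bf (S)}] \textit{Every singular point of the spectral curve is imaginary, a solitary node, or a twisted solitary tacnode.}
\end{itemize}

\begin{thm}\label{single}
$\cT(M)=\cI_0(M)$ if and only if $M$ satisfies {\rm (S)}.
\end{thm}

\begin{pf}
Let $p$ be solitary of order $m$, with $F_p\cong D_j$. The generators $1$ and $i\tau^j$ give a presentation of $D_j$ over $\R\{x,y\}$ by the matrix
\[
\begin{bmatrix}y&x^{m+j}\\-x^{m-j}&y\end{bmatrix}.
\]
The matrix $w-L(z)$ presents the same module. By uniqueness of minimal free resolutions, it equals the direct sum of this matrix and $I_{n-2}$, up to left and right factors invertible at $p$. The first column above has winding number $\pm1$ if $m-j$ is odd and $0$ otherwise. Thus \textit{$p$ is twisted if and only if $m-j$ is odd.}

Assume (S). The homotopy class of each loop is constant on $\cI_0(M)$. It determines $j$ at a solitary node, and it forces $j=1$ at a twisted tacnode. Hence $\cI_0(M)$ lies in one local similarity class, and Proposition \ref{orbits} shows that it is one orbit.

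Conversely, assume $\cT(M)=\cI_0(M)$. The orbit is closed, so Theorem \ref{finite} applies. Let $p$ be a singular point with $\operatorname{Re}\zeta>0$, and let $\mathfrak m$ be the maximal ideal of $R_p$. Suppose that we are given lattices with
\[
F^-\subsetneq F_p\subsetneq F^+,\qquad \mathfrak mF^+\subset F^-.
\]
Every $\Bbbk$-subspace $F'$ between $F^-$ and $F^+$ is then a lattice. Those with $\dim F'/F^-=\dim F_p/F^-$ form a connected Grassmannian, so they all satisfy $M(F')\in\cT(M)$. By \eqref{mult}, an element $h\in\wR_p$ preserving $F_p$ preserves all of them. Hence $h$ \textit{preserves $F^\pm$ and acts on $F^+/F^-$ as a scalar.} This excludes the following three cases.

\smallskip
\noindent{\bf Case I.} $\wR_p$ has more than one factor. Then $F_p=F_1\oplus F_2$ with both summands non-zero. Take $F^-=F_1\oplus\mathfrak mF_2$ and $F^+=F_1^+\oplus F_2$, where $F_1^+=\{e\in(z-\zeta)^{-1}F_1\mid\mathfrak me\subset F_1\}\supsetneq F_1$. The projection onto the first summand does not act as a scalar.

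\smallskip
So $\wR_p=\Bbbk_1\{\tau\}$, and we may identify $F_p$ with $\wR_p$ or with $D_1$.

\smallskip
\noindent{\bf Case II.} $\mathfrak m\subset\tau^2\wR_p$. Take $F^\pm=\tau^{\mp1}\wR_p$. Then $h=\tau$ acts as a non-zero nilpotent operator.

\smallskip
So we may choose $\tau\in\mathfrak m$, which gives $\Bbbk\{\tau\}\subset R_p$. As $p$ is singular, we must have $\Bbbk=\R$, $\Bbbk_1=\CC$, and $R_p=D_m$ with $m\geq1$. Moreover $F_p=D_j$ with $j\in\{0,1\}$, and $\mathfrak m=\tau D_{m-1}$.

\smallskip
\noindent{\bf Case III.} $m\geq j+2$. Take $F^-=D_{j+1}$ and $F^+=\tau^{-1}D_{j+1}$. Then $h=i\tau^j$ preserves $F_p$ but not $F^-$.

\smallskip
The remaining possibilities are $m=1$ and $(m,j)=(2,1)$, which are those allowed in (S). The points with $\operatorname{Re}\zeta<0$ are covered by \eqref{sym}.
\end{pf}

\section{The rigid body on an adjoint orbit}

Fix an adjoint orbit $\Orb\neq\{0\}$, regular or singular, of dimension $2N$. This section is devoted to the following result.

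\begin{thm}\label{nonres}
For almost every $M\in\Orb$, the set $\cT(M)$ is a torus of dimension $N$, and the forward trajectory of \eqref{euler} through $M$ is dense in it.
\end{thm}

\paragraph{The space of spectral curves.}
Let $r$ be the maximal rank of the map $M\mapsto P_M$ on $\Orb$. Its rank at any point $M$ equals $\dim\cT(M)$. By Sard's theorem for semialgebraic maps, there is a non-empty level set on which the rank is everywhere $r$. This level set is a manifold of dimension $2N-r$. All Manakov orbits in it have dimension $r$, so they are closed, and by Theorem \ref{finite} they are finite in number. Hence $r=N$. (For completeness of the Manakov integrals on singular orbits see also \cite{Bo}.)

Let the matrices in $\Orb$ have the eigenvalue $0$ with multiplicity $k_0\geq0$ and the distinct pairs of non-zero eigenvalues $\pm ic_j$ with multiplicities $k_1\geq k_2\geq\cdots$. Put $m=\sum_{j\geq1}k_j$. Let $\cB$ be the complex affine space of polynomials $P(z,w)$ which have leading form $\prod(w-a_iz)$, satisfy $P\circ\sigma=(-1)^nP$, and vanish to order at least $k_0$ at $(0,0)$ and at least $k_j$ at $(0,\pm ic_j)$. It contains $P_M$ for all $M\in\Orb$.

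The direction space of $\cB$ consists of the sums $\sum_{l\geq1}z^lQ_l(w)$, where $Q_l$ has the parity of $n-l$, has degree at most $n-2-l$, and is divisible by $w^{\max(k_0-l,0)}\prod_{j\geq1}(w^2+c_j^2)^{\max(k_j-l,0)}$. Counting coefficients gives
\begin{align*}
\dim\cB&=\sum_{l=1}^n\Big(\sum_{j\geq1}\min(k_j,l)-\Big\lceil\tfrac12\max(l-k_0,0)\Big\rceil\Big)\\
&=mn-\sum_{j\geq1}\binom{k_j}2-m(m+1)=\frac12\Big(\binom n2-\binom{k_0}2-\sum_{j\geq1}k_j^2\Big)=N.
\end{align*}
Thus $M\mapsto P_M$ is almost everywhere a submersion from $\Orb$ to the real part of $\cB$. In particular, preimages of null sets are null.

Let $\cB^0\subset\cB$ be the Zariski open set of curves which are smooth for $z\neq0$ and have distinct tangents at each of their points on $z=0$. This set is not empty. Indeed, $\Orb$ contains a block diagonal matrix with $m$ blocks of size two followed by zeros. The branches of its curve at $z=0$ have slopes $(a_{2i-1}+a_{2i})/2$ for $i\le m$ and $a_i$ for $i>2m$, which are all distinct. So the condition on tangents holds generically. Since all $k_j\le n-2$, the monomial $z^{n-2}$ is a direction of $\cB$, and Sard's theorem applied to $P/z^{n-2}$ gives generic smoothness for $z\neq0$.

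After blowing up the prescribed points on $z=0$, we obtain a smooth family of compact curves $\wC$ over $\cB^0$. Let $V$ be the $(-1)$-eigenspace of $\sigma$ on $H^1(\wC,\CC)\cong H_1(\wC,\CC)$. It is symplectic for the intersection form. Write $\dim V=2g$.

\paragraph{Frequencies as periods.}
Let $M\in\Orb$ with $P_M\in\cB^0$. All singular points of its curve are imaginary. Hence $R_M=\wR$, and $\cT(M)$ is a torus by Theorem \ref{single}. For $f\in K$ there is a unique meromorphic differential $\eta_f$ on $\wC$ which has poles only at infinity, has there the same principal parts as $df$, and has purely imaginary periods. Put $\theta(f)=[\eta_f]/2\pi i\in H^1(\wC,\R)$.

\begin{lem}\label{periods}
The rule $X_f(M)\mapsto\theta(f)$, for real odd $f$, is a well-defined injective $\R$-linear map $T_M\cT(M)\to V$ with isotropic image. It sends the period lattice of the torus into $H^1(\wC,\mathbb{Z})$. In particular, $g\geq N$.
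\end{lem}

\begin{pf}
By uniqueness, $\sigma^*\eta_f=-\eta_f$ and $\rho^*\eta_f=\overline{\eta_f}$, where $\rho$ is complex conjugation on $\wC$. So $\theta(f)\in V$ and $\rho^*\theta(f)=-\theta(f)$. Since $\rho$ reverses orientation, the classes $\theta(f)$ span an isotropic subspace.

Next, $\theta(f)=0$ if and only if $\eta_f=dh$ for some $h\in\wR$, which can be taken odd. An odd function which is regular at the points at infinity vanishes there. So $\theta(f)=0$ if and only if $f\in\wR+K_-$, that is, if and only if $X_f(M)=0$.

Finally, suppose that the time one map of a Manakov field $X_f$ fixes $M$. The entire invertible matrix $G(1)$ in \eqref{G} commutes with $L$. Its eigenvalue on the eigenvectors of $L$ is a holomorphic function $\psi$ without zeros on the finite part of $\wC$. The matrix $G_-=e^{-tf(M)}G$ satisfies $\dot G_-=-G_-f(M(t))_-$, so it tends to $I$ as $z\to\infty$. Hence $e^{-f}\psi\to1$ at infinity. It follows that $\eta_f=d\psi/\psi$, whose periods lie in $2\pi i\mathbb{Z}$.
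\end{pf}

\paragraph{The monodromy.}
Let $\Gamma\subset\operatorname{Sp}(V)$ be the monodromy group of the family over $\cB^0$. A \textit{transvection along $\delta$} is a map $x\mapsto x+c\,(x\cdot\delta)\delta$ with $c\neq0$.

\begin{lem}\label{monodromy}
Let $N\geq2$, and let $U,U'\subset V$ be isotropic subspaces of dimension $g-1$. Then the intersection pairing between $\gamma U$ and $U'$ is non-degenerate for some $\gamma\in\Gamma$.
\end{lem}

\begin{pf}
We first construct a spanning set $\Delta\subset V\setminus\{0\}$ such that $\Gamma$ contains a transvection along each element of $\Delta$. Join two elements of $\Delta$ by an edge if their intersection number is non-zero. We shall also arrange that either this graph is connected or $\Delta$ is a single $\Gamma$-orbit. Put $s=w/z$ and $e(s)=\prod(s-a_i)$.

\smallskip
\noindent{\bf Case I.} $m=1$. The curves are $z^2e(s)+q(s)=0$, where $q$ is an arbitrary polynomial of degree $n-2$ with leading coefficient $c_1^2$. They are double covers of the $s$-line branched at the roots of $eq$, and $\sigma$ is the hyperelliptic involution. Join one root of $q$ to all the other branch points by arcs that are otherwise disjoint. These arcs lift to cycles which span $V$, and any two of the cycles have intersection number $\pm1$. Moving the root along an arc, around its other end, and back gives the square of the Dehn twist about the lifted cycle. Take these cycles for $\Delta$.

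\smallskip
\noindent{\bf Case II.} $m\geq2$. Now all $k_j\le n-3$, because the case $n=4$, $k_1=2$ has $N=1$. Let $Y=\{z\neq0\}\subset\CC^2$. The function $\phi_P=P/z^{n-2}$ descends to $Y/\sigma$, which has coordinates $s\in\CC$ and $v=z^{-2}\neq0$. Within $\cB$ we can add to $\phi_P$ arbitrary multiples of $1$ and $s$. We need two facts.
\begin{itemize}
\item[(a)] The variety $\{(P,y)\in\cB\times Y/\sigma\mid\phi_P(y)=0,\ d\phi_P(y)=0\}$ is irreducible.
\item[(b)] For generic $P$, the critical points of $\phi_P$ on $Y/\sigma$ are non-degenerate and have distinct values.
\end{itemize}

If $n\geq5$, then $k_j\le n-4$ for $j\neq1$, so we can also add multiples of $u=s^2+c_1^2v$. The pair $(s,u)$ is a global coordinate system on $Y/\sigma$. The variety in (a) is therefore an affine bundle over $Y/\sigma$. For (b), add $\alpha s+\beta u$ with $(\alpha,\beta)$ generic. The critical points become non-degenerate by Sard's theorem. The gradient of a critical value with respect to $(\alpha,\beta)$ is the critical point $(s,u)$ itself, so generically the values are distinct.

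If $n=4$, then $\phi_P=e(s)/v+q(s)+\kappa v$, where $\kappa=c_1^2c_2^2$ and $q$ is a quadratic with fixed leading coefficient. The variety in (a) is isomorphic to the irreducible curve $\kappa v^2=e(s)$, $v\neq0$, which is the curve $\partial_v\phi_P=0$. On it $\partial_v^2\phi_P\neq0$ and $s$ is a local coordinate. Adding a generic $\alpha s$ thus makes the critical points non-degenerate. Differentiation in $\alpha$ shows that two of them can have equal values for generic $\alpha$ only if they have the same $s$. They then have opposite $v$, and their values differ by $4\kappa v\neq0$. This proves (a) and (b).

Take a generic $P$ and consider the pencil $P-tz^{n-2}$, $t\in\CC$. The tangents at $z=0$ do not depend on $t$. The blown up projective curves therefore form a smooth surface $\mathcal X$, proper over the $t$-line. It contains $Y$, the graph of $\phi_P$, as the complement of a curve, and the critical points of $t$ on $\mathcal X$ are those of $\phi_P$ on $Y$. By (b), each singular fiber has exactly two nodes, exchanged by $\sigma$, with disjoint vanishing cycles $\epsilon$ and $\sigma\epsilon$. By the Picard--Lefschetz formula, its monodromy acts on $V$ as
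\[
x\mapsto x\pm\tfrac12(x\cdot\delta)\delta,\qquad\delta=\epsilon-\sigma\epsilon,
\]
with a universal sign. The vanishing cycles span the kernel of $H_1(\wC)\to H_1(\mathcal X)$; see \cite{La}. The map $H_1(Y)\to H_1(\mathcal X)$ is onto and $\sigma$ acts trivially on $H_1(Y)$. So this kernel contains $V$, and the vectors $\delta$ span $V$.

Since $V\neq0$, singular fibers exist. By (a) they all lie on one irreducible hypersurface of $\cB$. As $P$ is generic, the pencil meets this hypersurface transversally at smooth points of $\cB\setminus\cB^0$. The loops around these points are conjugate in $\pi_1(\cB^0)$. Hence the vectors $\delta$ lie, up to sign, in one $\Gamma$-orbit, which we take for $\Delta$.

\smallskip
In both cases let $V_1,V_2,\dots$ be the spans of the connected components of the graph. They are mutually orthogonal and span $V$. So they are symplectic, $V=\bigoplus V_i$, and $\Gamma$ permutes them transitively. The Lie algebra of the Zariski closure $\overline\Gamma$ contains the maps $x\mapsto(x\cdot\delta)\delta$, $\delta\in\Delta$. Those from the $i$-th component act irreducibly on $V_i$: a non-zero invariant subspace contains one $\delta$, hence all of them by connectedness. An irreducible Lie subalgebra of $\mathfrak{sp}(V_i)$ generated by maps of this form equals $\mathfrak{sp}(V_i)$ \cite[Lemme 5.11]{De}. Thus $\overline\Gamma\supset\prod\operatorname{Sp}(V_i)$.

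Apply to $U$ a one-parameter subgroup of this product with distinct weights on $V$, and pass to the limit. The limit is an isotropic subspace $\bigoplus U_i$, $U_i\subset V_i$, of dimension $g-1$. So $U_i$ is Lagrangian for all indices but one. By transitivity and Witt's theorem, all subspaces of this kind form one $\overline\Gamma$-orbit. This orbit lies in the closure of $\overline\Gamma U$ and, in the same way, in that of $\overline\Gamma U'$. An adapted symplectic basis shows that it contains two subspaces which are paired non-degenerately. Non-degeneracy is a Zariski open condition, so it holds for $\gamma_1U$ and $\gamma_2U'$ with some $\gamma_1,\gamma_2\in\Gamma$. Take $\gamma=\gamma_2^{-1}\gamma_1$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{nonres}.}
First, $H$ is not constant on $\Orb$. This is clear for $n=3$. For $n\geq4$, take a block diagonal matrix in $\Orb$ whose first block is non-zero. Using $\operatorname{SO}(4)$, place its first two blocks in the coordinate planes $(12,34)$, $(34,12)$, $(13,24)$, and $(24,13)$. If $H$ were constant, adding the first two values and the last two would give
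\[
\frac1{\lambda_1+\lambda_2}+\frac1{\lambda_3+\lambda_4}=\frac1{\lambda_1+\lambda_3}+\frac1{\lambda_2+\lambda_4}.
\]
This is equivalent to $(\lambda_1-\lambda_4)(\lambda_2-\lambda_3)=0$, which is false. So almost every $M\in\Orb$ is not an equilibrium, has $P_M\in\cB^0$, and lies on a torus $\cT(M)$ of dimension $N$. This settles the case $N=1$.

Let $N\geq2$, and trivialize $V$ over the universal cover of $\cB^0$. Choose, locally and holomorphically in $P$, a basis $\eta_1,\dots,\eta_g$ of the odd holomorphic differentials on $\wC$. Choose in the same way an odd differential $\eta_0$ with poles only at infinity and with the principal parts of $df_H$ there. For a rational isotropic subspace $U\subset V$ with basis $u_1,\dots,u_{g-1}$, the equation
\[
[\eta_0]\wedge[\eta_1]\wedge\dots\wedge[\eta_g]\wedge u_1\wedge\dots\wedge u_{g-1}=0
\]
defines an analytic subset $\mathcal Z_U$ of the universal cover, independent of these choices.

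Suppose that $P_M\in\cB^0$ and that the forward trajectory of $M$ is not dense in $\cT(M)$. Then $X_{f_H}(M)$ lies in a proper subspace spanned by vectors of the period lattice. By Lemma \ref{periods}, $\theta(f_H)$ lies in a rational isotropic subspace of dimension at most $g-1$, hence in some $U$ as above. Thus a lift of $P_M$ belongs to $\mathcal Z_U$.

We show that $\mathcal Z_U$ is a proper subset. Take a point $M'\in\Orb$ which is not an equilibrium and has $P_{M'}\in\cB^0$. There $\theta(f_H)$ is a non-zero real class, so it is not the class of a holomorphic differential. Hence $W=\operatorname{span}([\eta_0],\dots,[\eta_g])$ has dimension $g+1$. It contains the Lagrangian subspace of holomorphic classes, so $W^\perp$ is isotropic of dimension $g-1$. Lemma \ref{monodromy} gives $\gamma\in\Gamma$ with $\gamma U\cap W=0$. So some lift of $P_{M'}$ lies outside $\mathcal Z_U$.

The universal cover is connected, so each $\mathcal Z_U$ meets the real locus in a null set. There are countably many $U$, and the theorem follows. \rule{0.5em}{0.5em}

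\section{Nonlinear stability}

A compact set $\cK$ is \textit{stable} if for every $\varepsilon>0$ there is $\delta>0$ such that solutions of \eqref{euler} starting at distance less than $\delta$ from $\cK$ remain within $\varepsilon$ of $\cK$ for all $t\geq0$. For a point this is Lyapunov stability, for a periodic trajectory it is orbital stability, and for a curve of equilibria it is stability as a family.

\begin{thm}\label{main}
For a compact set $\cK\subset\so(n)$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\cK$ is stable for the Lie-Poisson dynamics on $\so(n)$;
\item[{\rm (ii)}] for each adjoint orbit $\Orb$ meeting $\cK$, the set $\cK\cap\Orb$ is stable for the dynamics on $\Orb$;
\item[{\rm (iii)}] $\cI_0(M)\subset\cK$ for all $M\in\cK$.
\end{itemize}
In particular, $\cI_0(M)$ is the smallest stable compact set containing $M$.
\end{thm}

\begin{pf}
Adjoint orbits are compact and invariant, so (i) implies (ii).

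Assume (ii). We may suppose that $\cK\subset\Orb$, and we work inside $\Orb$. Let $\varepsilon$ and $\delta$ be as in the definition. If $M$ is at distance less than $\delta$ from $\cK$, then all of $\overline{\cT(M)}$ is within $\varepsilon$ of $\cK$. This holds for almost all such $M$ by Theorem \ref{nonres}, and for the others by continuity of the Manakov flows. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{sat}
\overline{\cT(M)}\cap\cK\neq\varnothing\ \Longrightarrow\ \overline{\cT(M)}\subset\cK.
\end{equation}

Let $\cI_0$ be a component of an isospectral set that meets $\cK$. By Theorem \ref{finite} it contains finitely many closed Manakov orbits. Choose $\varepsilon$ smaller than the distance from $\cK$ to each of those that are disjoint from $\cK$. Let $M\in\cI_0$ be at distance less than $\delta$ from $\cK$. Then $\overline{\cT(M)}$ contains a closed orbit, which is within $\varepsilon$ of $\cK$ and therefore meets $\cK$. By \eqref{sat}, $M\in\cK$. So $\cK\cap\cI_0$ is open and closed in $\cI_0$, which proves (iii).

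Assume (iii), and suppose that $\cK$ is not stable. Then there are arcs of trajectories whose initial points converge to some $M\in\cK$ and whose end points converge to some $M'\notin\cK$. The arcs are bounded because the norm is conserved. A subsequence converges in the Hausdorff metric to a connected subset of $\cI(M)$ containing $M$ and $M'$. Thus $M'\in\cI_0(M)\subset\cK$, a contradiction.
\end{pf}

\paragraph{Families of equilibria.}
Since $[M,\Omega]=[J,\Omega^2]$, the point $M$ is an equilibrium if and only if $\Omega^2$ is diagonal. Then $\R^n=\bigoplus\Pi_\alpha$, where the $\Pi_\alpha$ are coordinate subspaces, $\Omega^2=-\omega_\alpha^2$ on $\Pi_\alpha$, and the numbers $\omega_\alpha\geq0$ are distinct \cite{Iz12}. The matrix $L$ preserves each $\Pi_\alpha$, so $C$ is the union of the spectral curves $C_\alpha$ of its blocks.

We call $M$ \textit{spectrally stable} if the linearization of \eqref{euler} at $M$ has purely imaginary spectrum. The system is Hamiltonian, so this spectrum is symmetric under change of sign. If $M$ is not spectrally stable, it therefore has an unstable manifold of positive dimension. This manifold lies in $\cI_0(M)$ and contains at least two non-constant trajectories.

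\begin{thm}\label{families}
For an equilibrium $M$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $M$ is spectrally stable;
\item[{\rm (ii)}] all points of $C_\alpha\cap C_\beta$, $\alpha\neq\beta$, are imaginary;
\item[{\rm (iii)}] $\cI(M)$ consists of equilibria;
\item[{\rm (iv)}] $M$ belongs to a stable compact set of equilibria.
\end{itemize}
A connected component of the set of equilibria on an adjoint orbit is stable if and only if all its points are spectrally stable.
\end{thm}

\begin{pf}
(i)$\Rightarrow$(ii). Let $(z,w)\in C_\alpha\cap C_\beta$. The matrix $B=\Omega+zJ$ commutes with $L=L(z)$. So there are unit vectors $u\in\Pi_\alpha\otimes\CC$ and $v\in\Pi_\beta\otimes\CC$ with
\[
Lu=wu,\qquad Bu=\nu u,\qquad v^tL=wv^t,\qquad v^tB=\nu'v^t.
\]
The functional $\ell(X)=v^tXu$ is non-zero on $\so(n)$, since $u$ and $v$ have disjoint supports. The linearized system is $\dot X=[X,B]+[L,\Xi]$, where $X=\Xi J+J\Xi$. It gives $\dot\ell=(\nu-\nu')\ell$, so $\nu-\nu'$ is imaginary by (i).

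From $B^2=\Omega^2+zL$ we get $\nu^2-\nu'^2=\omega_\beta^2-\omega_\alpha^2$, which is real and non-zero. Hence $\nu+\nu'$ is also imaginary. On the other hand,
\[
\operatorname{Re}(\nu+\nu')=\operatorname{Re}(\bar u^tBu+v^tB\bar v)=(\operatorname{Re}z)(\bar u^tJu+v^tJ\bar v).
\]
The last factor is positive because $\lambda_i+\lambda_j>0$ for $i\neq j$. So $\operatorname{Re}z=0$.

(ii)$\Rightarrow$(iii). Let $M'\in\cI(M)$, and let $e_\alpha\in\wR$ equal $1$ on $C_\alpha$ and $0$ on the other $C_\beta$. The projection $e_\alpha(M')$ can have poles only below points of $C_\alpha\cap C_\beta$, $\beta\neq\alpha$. By (ii) and Lemma \ref{basic}(i) it has none. As $z\to\infty$ it tends to the orthogonal projection onto $\Pi_\alpha$, so it equals this projection. Thus $M'$ preserves each $\Pi_\alpha$, and its block there has spectral curve $C_\alpha$.

Restrict all matrices to one $\Pi_\alpha$. Then $H(M')=H(M)$ and $M'=OMO^{-1}$ with $O$ orthogonal. Let $\Omega'$ be the angular velocity of $M'$ and put $\Theta=O\Omega O^{-1}$, so that $\Theta^2=\Omega^2=-\omega_\alpha^2$. The inner product $(X,Y)_J=\langle XJ+JX,Y\rangle$ is positive definite and satisfies $(X,X)_J=-\Tr(JX^2)$. Hence
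\[
(\Theta,\Theta)_J=(\Omega',\Omega')_J=2H(M),\qquad(\Omega',\Theta)_J=\langle M',\Theta\rangle=\langle M,\Omega\rangle=2H(M).
\]
It follows that $\Omega'=\Theta$. So $\Omega'^2=\Omega^2$ on every block, and $M'$ is an equilibrium.

(iii)$\Rightarrow$(iv). The set $\cI_0(M)$ is stable by Theorem \ref{main}.

(iv)$\Rightarrow$(i). A stable compact set containing $M$ contains $\cI_0(M)$, and with it the unstable manifold of $M$.

For the last statement, suppose that all points of the component are spectrally stable. By (iii) it contains $\cI_0(M)$ together with each of its points $M$, so it is stable. The converse is the implication (iv)$\Rightarrow$(i).
\end{pf}

\paragraph{Invariant tori and individual motions.}
By Theorems \ref{single} and \ref{main}, the orbit $\cT(M)$ is compact and stable exactly when (S) holds.

Now let $\gamma$ be the trajectory of \eqref{euler} through $M$, and suppose that $\overline\gamma$ is stable. Then $\overline\gamma=\cI_0(M)$, so $\gamma$ is dense in $\cT(M)\cong\mathbb{T}^a\times\R^b$. A one-parameter subgroup can be dense in this group only if $b=0$ or $(a,b)=(0,1)$. In the second case, $\cI_0(M)$ consists of the non-constant trajectory $\gamma$ and a non-empty finite set of equilibria. By Theorem \ref{families}, these equilibria are not spectrally stable. Then $\cI_0(M)$ contains two non-constant trajectories, which is a contradiction. Hence $\cT(M)$ is a torus and equals $\cI_0(M)$.

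Finally, $\cT(M)$ is a point if and only if $M$ lies in a coordinate type Cartan subalgebra, that is, $M$ has at most one non-zero entry in each row \cite{BoOs}. In this case $C$ is a union of real lines and smooth real conics, so it has no solitary points. We have proved the following result.

\begin{thm}\label{motions}
Let $M\in\so(n)$. The following statements hold both for the Lie-Poisson dynamics and for the dynamics on the adjoint orbit of $M$.
\begin{itemize}
\item[{\rm (i)}] $\cT(M)$ is compact and stable if and only if $M$ satisfies {\rm (S)}.
\item[{\rm (ii)}] The closure of the trajectory through $M$ is stable if and only if $M$ satisfies {\rm (S)} and the trajectory is dense in the torus $\cT(M)$.
\item[{\rm (iii)}] A non-constant periodic solution through $M$ is orbitally stable if and only if $M$ satisfies {\rm (S)} and all Manakov fields are collinear at $M$.
\item[{\rm (iv)}] An equilibrium is stable if and only if it lies in a coordinate type Cartan subalgebra and all singular points of its spectral curve are imaginary.
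\end{itemize}
\end{thm}

For coordinate type equilibria and the Lie-Poisson dynamics, (iv) is Izosimov's theorem \cite{Iz15}.

\begin{rem}
For $n=4$, the subspaces $\mathfrak s_\pm$ of \cite{BCRT} consist of the equilibria for which $\Omega^2$ is scalar. Condition (ii) of Theorem \ref{families} is then empty, which explains why they are stable as families. A component of $\Orb\cap\,\mathfrak s_\pm$ that avoids the coordinate type Cartan subalgebras is a closed curve on which the Manakov orbits have dimension one, so it is a single orbit. By Theorem \ref{nonres}, there are solutions on $\Orb$ that start arbitrarily close to any one of its points and later pass arbitrarily close to any other. The drift asked about in \cite[Remark 5.1]{BCRT} therefore occurs and covers the whole curve.
\end{rem}

\begin{rem}
Both exceptions in (S) occur. Let $L$ be tridiagonal with zero diagonal and with entries $L_{i,i+1}=b_iz+\mu_i$ and $L_{i+1,i}=b_iz-\mu_i$. In the two examples below, the coefficient of $z$ has simple spectrum contained in $(-3,3)$. Adding $3zI$ and conjugating by an orthogonal matrix brings $L$ to the form $M+zJ^2$, and only shears the spectral curve. Put $x=z^2-1$.

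For $n=4$, $b=(2,0,1)$, and $\mu=(2,1,1)$, we get $P=w^4+(1-5x)w^2+4x^2$. Its only non-imaginary singular points are the solitary nodes $(\pm1,0)$.

For $n=6$, $b=(2,1,1,0,1)$, and $\mu=(2,0,1,1,0)$, we get
\[
P=(w^2-x)(w^4-6xw^2+4x^2)-(w^4-2xw^2+4x^2).
\]
In the variables $(x,w^2)$ this is an irreducible cubic, singular only at the origin, where its quadratic part is definite. So the only non-imaginary singular points of $C$ are the solitary tacnodes $(\pm1,0)$. By Lemma \ref{dress}, the isospectral set contains points with $F_p\cong D_1$ and points with $F_p\cong D_0$. The former lie on stable tori. The latter have $R_M=\wR$, so their orbits have the least possible dimension and are also tori, but these tori are unstable. Thus a stable torus and an unstable torus can have the same spectral curve.
\end{rem}

\end{document}
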